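# Beyond the Shizuta–Kawashima condition: a sharp stability criterion for isotropic balance laws in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems of balance laws in $\mathbb R^3$ with a convex entropy and with partial diffusion or relaxation. The linearized hyperbolic part is isotropic, and undamped modes of speed zero are removed by constraints. Any number of propagating modes may be undamped, in every direction. We prove that the equilibrium is nonlinearly stable in a vector field norm if and only if an explicit cubic form vanishes on the undamped modes. In that case small solutions are global and scatter. In particular, small solutions of three-dimensional isotropic thermoelasticity with nonzero thermal coupling are global, under Fourier's or Cattaneo's law, with no null condition on the free energy.

## 1. Introduction

We consider solutions $v(t,x)\in\mathbb R^n$, $x\in\mathbb R^3$, close to $v=0$, of

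$$\partial_tf^0(v)+\partial_jf^j(v)=\partial_j\big(B^{jk}(v)\partial_kv\big)-L(v)v .\tag{1.1}$$

The coefficients are smooth and $f^\mu(0)=0$. Repeated coordinate indices are summed, with $j,k\in\{1,2,3\}$, $\mu\in\{0,\dots,3\}$ and $\partial_0=\partial_t$.

### 1.1 The problem and previous results

The Shizuta–Kawashima condition (SK) says that every characteristic mode is damped. Together with a dissipative entropy, it gives global smooth solutions for small data [13, 22, 6, 26, 3]. Many physical systems violate it. Bianchini and Natalini [4] point out that there is no general multidimensional theory beyond (SK), and propose that a null condition on the undamped modes should replace it.

Lou and Ruggeri [15] introduced a weak (SK) condition, which requires only the genuinely nonlinear modes to be damped. They showed that it is necessary for acceleration waves to stay bounded. It is not sufficient in general; see [20].

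To our knowledge, the best existence results without (SK) are the following.

* In one dimension there are the results of Zeng [27] and Mascia–Natalini [16].
* Beauchard and Zuazua [2] allow (SK) to fail on a null set of directions, for special nonlinearities.
* Qu and Wang [18] allow exactly one undamped family, which must be degenerate and have an eigenvector independent of the direction. In an isotropic medium such a mode does not propagate.
* Undamped propagating waves have been treated in particular systems: two semilinear models [4], the Kerr–Debye system [11], and compressible viscoelasticity without shear viscosity [8]. For elasticity with no dissipation, Sideris [23] and Agemi [1] proved global existence under a null condition.
* In three-dimensional thermoelasticity, Racke [19] and Ponce–Racke [17] exclude purely elastic quadratic terms. Xu and Zhou [25] recently allowed such terms in a quadratic truncation of the system, provided the stored energy has no term $|\operatorname{curl}u|^2\operatorname{div}u$ in the displacement $u$. With Cattaneo's law, global existence is known in one dimension [12] and under radial symmetry [10].

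We give a necessary and sufficient condition for a general class of isotropic systems.

### 1.2 Hypotheses

Let $A^\mu(v)=f^\mu_v(v)$ be the Jacobians, and put $A(\xi)=\xi_jA^j(0)$.

**(H1) Entropy structure.** The $A^\mu(v)$ are symmetric and $A^0(0)=I$. There are constant orthogonal projections $\pi_B,\pi_L$, possibly zero, with $B^{jk}=\pi_BB^{jk}\pi_B$ and $L=\pi_LL\pi_L$. For some $c_0>0$,

$$\langle \xi_j\xi_kB^{jk}(0)a,a\rangle\ge c_0|\xi|^2|\pi_Ba|^2,\qquad \langle L(0)a,a\rangle\ge c_0|\pi_La|^2 .$$

This is the usual form of a dissipative system in entropy variables. If $A^0(0)$ is only positive definite, substitute $v=A^0(0)^{-1/2}v'$ and multiply (1.1) by $A^0(0)^{-1/2}$.

**(H2) Linear isotropy.** There is a continuous orthogonal representation $\rho$ of $SO(3)$ on $\mathbb R^n$ that commutes with $\pi_B,\pi_L$ and satisfies $\rho(R)A(\xi)\rho(R)^{-1}=A(R\xi)$.

The nonlinear terms need not be isotropic. For $\omega\in S^2$ and $\lambda\in\mathbb R$, define the space of **undamped modes**

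$$E_\lambda(\omega)=\{a:\ A(\omega)a=\lambda a,\ \ \pi_Ba=\pi_La=0\}.$$

Let $P_\lambda(\omega)$ be the orthogonal projection onto it, and let $P=\sum_\lambda P_\lambda$. Condition (SK) says $P=0$. By (H2), the finite set $\Lambda=\{\lambda>0:E_\lambda(\omega)\ne0\}$ does not depend on $\omega$. For a function $m$ on $S^2$, we write $m(D)$ for the Fourier multiplier with symbol $m(\xi/|\xi|)$.

**(H3) Undamped modes of speed zero are constraints.** We have $P_0(\omega)\,\omega_jf^j(v)=0$ for all $v$ and $\omega$.

Under (H3), $P_0(D)f^0(v)$ is constant in time. We call $v_0$ *admissible* if it is a Schwartz function and $P_0(D)f^0(v_0)=0$. Examples of this constraint are $\operatorname{curl}F=0$ in elasticity and the divergence constraints of Maxwell's equations.

The criterion involves the cubic form

$$h_{\lambda,\omega}(a)=\tfrac16\big\langle a,\ \big(\omega_jf^j_{vv}(0)-\lambda f^0_{vv}(0)\big)(a,a)\big\rangle .$$

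**(N) Null condition on undamped modes.** For all $\lambda\in\Lambda$ and $\omega\in S^2$, the form $h_{\lambda,\omega}$ vanishes on $E_\lambda(\omega)$.

For a simple eigenvalue with unit eigenvector $a$, one has $6h_{\lambda,\omega}(a)=\nabla_v\lambda\cdot a$. So (N) is the weak (SK) condition, written in a form that allows multiple eigenvalues.

### 1.3 Results

Let $\Omega_l=(x\times\nabla)_l+U_l$ be the generators of the action $v\mapsto\rho(R)v(R^{-1}x)$. The $U_l$ are constant matrices. Let $S=t\partial_t+x\cdot\nabla$, and let $\Gamma^\alpha$ denote a product of $|\alpha|$ operators from $\{\nabla,\Omega,S\}$. Put

$$|\phi|_k=\sum_{|\alpha|\le k}|\Gamma^\alpha\phi|,\qquad \|\phi\|_k=\big\||\phi|_k\big\|_{L^2},\qquad \|\phi\|_{k,\infty}=\big\||\phi|_k\big\|_{L^\infty}.$$

We write $\|\cdot\|$ for the $L^2$ norm and $\langle s\rangle=(1+|s|^2)^{1/2}$. The *size* of the data is

$$\varepsilon=\sum_{|\beta|\le20}\|\langle x\rangle^{1+|\beta|}\partial_x^\beta v_0\| .$$

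**Theorem 1.** *Assume (H1)–(H3). There are constants $\varepsilon_0,\delta_0,C>0$ with the following properties.*

*(a) Suppose (N) holds. Every admissible $v_0$ of size $\varepsilon\le\varepsilon_0$ generates a unique global solution $v\in C^\infty([0,\infty);\mathcal S)$, and*

$$\|v(t)\|_{16}+\langle t\rangle\|v(t)\|_{12,\infty}\le C\varepsilon .$$

*Moreover, there is $g_\infty=P(D)g_\infty\in L^2$ with $\|v(t)-e^{-tA(\nabla)}g_\infty\|\le C\varepsilon\langle t\rangle^{-1/7}$.*

*(b) Suppose (N) fails. There are admissible data of arbitrarily small size whose solutions satisfy $\|v(t)\|_{16}>\delta_0$ at some time.*

Part (b) asserts instability; we do not claim that a singularity forms. Hypothesis (H3) excludes fluids with undamped vorticity. The numbers of derivatives are not optimized.

**Corollary 2.** *Assume (H1)–(H3), and that the fluxes are covariant:*

$$f^0(\rho(R)v)=\rho(R)f^0(v),\qquad (R\omega)_jf^j(\rho(R)v)=\rho(R)\,\omega_jf^j(v).$$

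*Suppose every undamped propagating mode is transverse, meaning that the half-turn $R$ about $\omega$ acts as $-I$ on $E_\lambda(\omega)$ for $\lambda\in\Lambda$. Then Theorem 1(a) applies.*

Indeed, $h_{\lambda,\omega}(a)=h_{\lambda,\omega}(\rho(R)a)=-h_{\lambda,\omega}(a)$.

Our main application is thermoelasticity. Let $y$ be the deformation, $F=\nabla y$, $\theta$ the temperature and $\Psi$ the free energy. The equations are

$$y_{tt}=\operatorname{div}\Psi_F,\qquad e_t=\Psi_F:F_t-\operatorname{div}\mathbf q,\qquad e=\Psi-\theta\Psi_\theta,\tag{1.2}$$

with one of two heat laws:

* *Fourier:* $\Psi=\Psi_0(F,\theta)$ and $\mathbf q=-K(F,\theta)\nabla\theta$, with $K$ positive definite.
* *Cattaneo*, in the thermodynamically consistent form of [5]: $\Psi=\Psi_0(F,\theta)+\frac{\tau}{2k\theta}|\mathbf q|^2$ and $\tau\mathbf q_t+\mathbf q=-k\nabla\theta$, with constants $\tau,k>0$.

Assume isotropy, $\Psi_0(RFR^T,\theta)=\Psi_0(F,\theta)$ for $R\in SO(3)$. At the rest state $(I,\theta_*)$, with $\theta_*>0$, assume

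$$\Psi_{FF}(b\otimes\omega,b\otimes\omega)=c_2^2|b|^2+(c_1^2-c_2^2)(b\cdot\omega)^2,\quad c_1,c_2>0,\qquad \Psi_{\theta\theta}<0 .$$

Define the thermal coupling $\gamma$ by $\Psi_{F\theta}=-\gamma I$ at the rest state.

**Corollary 3.** *For either heat law, if $\gamma\neq0$, then (1.2) has a global smooth solution for all sufficiently small Schwartz perturbations of the rest state. No condition on the higher derivatives of $\Psi_0$ is needed. If $\gamma=0$ and $c_1\ne c_2$, the rest state is stable in the sense of Theorem 1 if and only if $\Psi_{FFF}(\omega\otimes\omega,\omega\otimes\omega,\omega\otimes\omega)=0$ there.*

### 1.4 Method

We start from the idea of Xu and Zhou [25]. They split the solution by the Helmholtz projection, which commutes with the vector fields. They then use Klainerman–Sideris estimates [14] on the undamped part and dissipation on the rest. We replace the Helmholtz projection by $P(D)$ and add three ingredients.

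1. The damped part and all its $\Gamma$-derivatives together solve one larger system of the same type (Section 3).
2. Up to an error of size about $t^{-1}$ in $L^6$, the solution lives near the cones $|x|=\lambda t$ and takes values in $E_\lambda(x/|x|)$ there (Sections 4 and 5). This is why (N) is the only condition needed.
3. The asymptotic equation on a cone conserves a Hamiltonian, and a virial identity forces it to vanish for any solution that stays small (Section 7).

## 2. Preliminaries

Write $x=r\omega$ and $\mathcal D=\partial_t+A(\nabla)$. For $\lambda\in\Lambda$ put $\Pi_\lambda=P_\lambda+P_{-\lambda}$ and $P_\lambda^\perp=I-P_\lambda$. Put $Q=I-P$.

**Projections.** All these projections commute with $A(\omega)$. Also $P\pi_B=\pi_BP=P\pi_L=\pi_LP=0$, and

$$P_\lambda(R\omega)=\rho(R)P_\lambda(\omega)\rho(R)^{-1},\qquad P_\lambda(-\omega)=P_{-\lambda}(\omega).$$

The entries of $P_\lambda$ span a finite-dimensional rotation-invariant space of continuous functions on $S^2$. They are therefore finite sums of spherical harmonics. Since $\Pi_\lambda$ is even, it is a polynomial in the products $\omega_i\omega_j$.

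Each $\Gamma$ commutes with $P_\lambda(D)$, $\pi_B$ and $\pi_L$. The $\Omega_l$ also commute with multiplication by $P_\lambda(\omega)$. We have $\mathcal D\Gamma^\alpha=\hat\Gamma^\alpha\mathcal D$, where the hat replaces $S$ by $S+1$. Dropping the matrices $U_l$ gives equivalent norms $|\cdot|_k$, which we use for functions with values in other spaces.

**Local theory.** Small Schwartz data generate a unique solution in $C^\infty([0,T^*);\mathcal S)$, which continues as long as $\|v\|_{H^4}$ stays below a fixed small constant. This is the standard local theory [13, 21], and we recall the estimate behind it. For $s\ge4$, the equation gives $\|\partial_tv\|_{H^{s-1}}\lesssim\|v\|_{H^s}+\|\nabla\pi_Bv\|_{H^s}$. With (H1) and the Moser inequalities this yields

$$\frac d{dt}\sum_{|\beta|\le s}\int\langle A^0(v)\partial_x^\beta v,\partial_x^\beta v\rangle+c\|\nabla\pi_Bv\|_{H^s}^2\le C_s\|v\|_{H^s}^2 .$$

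Friedrichs regularization then gives existence and continuation in every $H^s$, and the $L^2$ estimate for differences gives uniqueness. The $L^2$ estimate with weights $\min(\langle x\rangle,R)^m$, $R\to\infty$, followed by interpolation, propagates Schwartz decay.

**Standing assumption.** In all a priori estimates, $v$ is a solution with admissible data of size $\varepsilon$, and

$$\varepsilon\le\delta\le\delta_0,\qquad \|v(t)\|_{16}\le\delta\quad(0\le t\le T).\tag{2.1}$$

Here $\delta_0$ is small. Implicit constants do not depend on $\varepsilon,\delta,T$.

By Sobolev embedding, $|v|_{12}\le1$. In a product of factors $\Gamma^\beta v$ of total order at most $21$, at most one factor has order above $10$. Hence, for smooth $\Phi$ and $k\le20$,

$$|\Phi(v)-\Phi(0)|_k\lesssim|v|_k,\qquad |\Phi(v)|_k\lesssim|v|_{10}|v|_k\quad\text{if }\Phi(v)=O(|v|^2).\tag{2.2}$$

**The splitting.** Let $u=f^0(v)=v+O(|v|^2)$. Then $|u|_k\sim|v|_k$ for $k\le20$, and

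$$\mathcal Du-B^{jk}(0)\partial_j\partial_ku+L(0)u=\partial_jG^j+\pi_LG^0,\tag{2.3}$$

where

$$G^j=A^j(0)u-f^j(v)+B^{jk}(v)\partial_kv-B^{jk}(0)\partial_ku,\qquad G^0=L(0)u-L(v)v .$$

These terms are at least quadratic, so

$$N_k(t):=\sum_\mu\|G^\mu(t)\|_k\lesssim\|v\|_{10,\infty}\|v\|_{k+1}\qquad(k\le19).\tag{2.4}$$

Since $P_0(D)u=0$, we can write

$$u=Z+W,\qquad Z=Q(D)u,\qquad W=\sum_{\lambda\in\Lambda}W_\lambda,\qquad W_\lambda=\Pi_\lambda(D)u .$$

The undamped parts satisfy

$$\mathcal DW_\lambda=\Pi_\lambda(D)\partial_jG^j.\tag{2.5}$$

## 3. The damped part

Let $\mathcal M(\xi)=iA(\xi)+\xi_j\xi_kB^{jk}(0)+L(0)$ and $\varrho=|\xi|^2/(1+|\xi|^2)$. The matrix $\mathcal M(\xi)$ commutes with $Q=Q(\xi/|\xi|)$.

The next lemma is classical under (SK) [22, 3]. We include a proof, with the compensating matrix of [9], because we need it for nonsymmetric $B$ and $L$.

**Lemma 4.** *For some $c>0$,*

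$$|e^{-t\mathcal M}Q|\lesssim e^{-c\varrho t},\qquad |e^{-t\mathcal M}\pi_L|\lesssim \mathcal K(t,\xi):=|\xi|e^{-c\varrho t}+e^{-ct}.$$

*Proof.* Put $\pi=\pi_B+\pi_L=Q\pi Q$ and $A=A(\xi/|\xi|)$. Let $Q_k$ be the spectral projections of $A$ restricted to $\operatorname{Ran}Q$, with distinct eigenvalues $\mu_k$. No nonzero vector of $\operatorname{Ran}Q_k$ lies in $\ker\pi$. Hence $\sum_kQ_k\pi Q_k\ge cQ$. The skew-symmetric matrix

$$J=\sum_{k\ne l}(\mu_l-\mu_k)^{-1}Q_k\pi Q_l$$

satisfies $JA-AJ=\pi-\sum_kQ_k\pi Q_k$. All constants are uniform in the direction, by (H2).

Let $z'=-\mathcal Mz$ with $z\in\operatorname{Ran}Q$, and put $d^2=|\xi|^2|\pi_Bz|^2+|\pi_Lz|^2$. Then $(|z|^2)'\le-2c_0d^2$, and

$$\frac{|\xi|}{1+|\xi|^2}\langle iJz,z\rangle'\le\varrho\big(\langle\pi z,z\rangle-c|z|^2\big)+C\varrho^{1/2}d|z|\le Cd^2-\frac c2\varrho|z|^2 .$$

Adding a small multiple of the second inequality to the first proves the first bound.

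The same bound holds for $\mathcal M^*$. Let $z=e^{-t\mathcal M^*}Qz_0$ and $|\xi|\le1$. Then $(\pi_Lz)'+L(0)^T\pi_Lz=O(|\xi||z|)$. Duhamel's formula gives $|\pi_Lz|\lesssim\mathcal K|z_0|$, after decreasing $c$. Taking adjoints proves the second bound for $|\xi|\le1$. For $|\xi|\ge1$ it follows from the first. ∎

**Lemma 5.** *For $k\le17$ and $l=0,1$,*

$$\|\nabla^lZ(t)\|_k\lesssim\varepsilon\langle t\rangle^{-\frac{1+l}2}+\int_0^t\langle t-s\rangle^{-\frac{1+l}2}N_{k+1+l}(s)\,ds,$$

$$\|Z(t)\|_{k,\infty}\lesssim\varepsilon\langle t\rangle^{-\frac54}+\int_0^t\langle t-s\rangle^{-\frac54}N_{k+3}(s)\,ds .$$

*Proof.* Apply $\hat\Gamma^\alpha Q(D)$ to (2.3). The commutators are sums of terms

$$\pi_Bb\,\pi_B\,\partial_i\partial_j\Gamma^\beta Z\qquad\text{and}\qquad\pi_Lb\,\pi_L\Gamma^\beta Z,$$

with constant matrices $b$ and $|\beta|<|\alpha|$.

Set $\mathbf Z=(\kappa^{|\alpha|}\Gamma^\alpha Z)_{|\alpha|\le k}$. This vector solves a block triangular system with constant coefficients. Its first-order part is $A\oplus\dots\oplus A$. Its diffusion and relaxation matrices have diagonal blocks $B^{ij}(0)$ and $L(0)$. Their off-diagonal blocks are $O(\kappa)$ and have the form above.

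For small fixed $\kappa>0$, this linear system therefore satisfies (H1) and (H2), with the direct sums of $\pi_B$, $\pi_L$ and $\rho$. Its damped projection is $Q\oplus\dots\oplus Q$. Its source has the form $Q(D)\partial_j\mathbf G^j+\pi_L\mathbf G^0$, with $\|\mathbf G\|_{H^m}\lesssim N_{k+m}$. Lemma 4 gives

$$|\hat{\mathbf Z}(t,\xi)|\lesssim\mathcal K(t,\xi)\frac{|\hat{\mathbf Z}(0,\xi)|}{|\xi|}+\int_0^t\mathcal K(t-s,\xi)|\hat{\mathbf G}(s,\xi)|\,ds .$$

Hardy's inequality $\||\xi|^{-1}\hat\phi\|\lesssim\|x\phi\|$, applied to $\phi=\Gamma^\alpha u(0)$, shows that $\|\langle\xi\rangle^3|\xi|^{-1}\hat{\mathbf Z}(0)\|\lesssim\varepsilon$. Also

$$\sup_\xi\ \langle\xi\rangle^{-1-l}|\xi|^l\mathcal K\lesssim\langle t\rangle^{-\frac{1+l}2},\qquad \|\langle\xi\rangle^{-3}\mathcal K\|_{L^2_\xi}\lesssim\langle t\rangle^{-\frac54}.$$

The lemma follows from Plancherel's theorem and $\|\mathbf Z\|_{L^\infty}\lesssim\|\hat{\mathbf Z}\|_{L^1}$. ∎

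## 4. The undamped part

Call $w$ a *$\lambda$-wave* if $w=\Pi_\lambda(D)\phi$, where $\lambda\in\Lambda$ and $\phi$ is smooth in time with values in $\mathcal S$. Then $w=O(|x|^{-3})$ at infinity, $A(\nabla)^2w=\lambda^2\Delta w$, and each $\Gamma^\alpha w$ is a $\lambda$-wave. Put

$$q=r-\lambda t,\qquad X_k[w]=\|w\|_{k+1}+t\|\mathcal Dw\|_k .$$

We use two weighted Sobolev inequalities, as in [14, 23]:

$$r^{1/2}|\phi|\lesssim\sum_{|\beta|\le2}\|\partial_r\Omega^\beta\phi\|,\tag{4.1}$$

$$r\langle q\rangle^{1/2}|\phi|\lesssim\sum_{|\beta|\le2}\big(\|\Omega^\beta\phi\|+\|\langle q\rangle\partial_r\Omega^\beta\phi\|\big).\tag{4.2}$$

They follow by integrating $\partial_r\phi$, respectively $\partial_r(\langle q\rangle|\phi|^2)$, from $r$ to infinity and using $H^2(S^2)\subset L^\infty(S^2)$.

The next lemma is a version of the estimates of Klainerman–Sideris [14] and Sideris–Thomases [24], adapted to the projections $P_\lambda$.

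**Lemma 6.** *Every $\lambda$-wave satisfies*

$$\|\langle q\rangle\nabla w\|+\|\langle t+r\rangle P_\lambda^\perp(\omega)\nabla w\|+\|\langle q\rangle w\|_{L^6}+\|rP_\lambda^\perp(\omega)w\|_{L^6}\lesssim X_0[w],\tag{4.3}$$

$$\big(\langle t\rangle+r\langle q\rangle^{1/2}+r^{1/2}\langle q\rangle\big)|w|+r^{3/2}|P_\lambda^\perp(\omega)w|\lesssim X_2[w].\tag{4.4}$$

*Proof.* Write $\equiv$ for equality up to an error of $L^2$ norm $O(X_0[w])$. For smooth $m$, the multiplier $m(D)$ commutes with $x\cdot\nabla$ and is bounded for the norm $\|\phi\|+\|\Omega\phi\|$.

*Step 1.* The operator $\omega_i\partial_k-\omega_k\partial_i$ is $r^{-1}$ times a rotation field. Using this twice gives

$$|\partial_i\partial_j\varphi-\omega_i\omega_j\Delta\varphi|\lesssim r^{-1}|(x\times\nabla)\nabla\varphi| .$$

Take $\varphi=\Delta^{-1}\partial_k\phi$. For $m=\omega_i\omega_j$ we obtain

$$\|r\,(m(D)-m(\omega))\partial_k\phi\|\lesssim\|\phi\|+\|\Omega\phi\| .$$

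This bound passes to products of scalar symbols, because

$$(m_1m_2)(D)-(m_1m_2)(\omega)=(m_1(D)-m_1(\omega))m_2(D)+m_1(\omega)(m_2(D)-m_2(\omega)).$$

It therefore holds for $m=\Pi_\lambda$. Since $\Pi_\lambda(D)w=w$,

$$r\,(I-\Pi_\lambda(\omega))\nabla w\equiv0 .\tag{4.5}$$

*Step 2.* We have $tA(\nabla)w-x\cdot\nabla w=t\mathcal Dw-Sw\equiv0$. Apply the order zero multiplier $\partial_j\Delta^{-1}A(\nabla)$, and use the rotation fields twice:

$$\lambda^2t\,\partial_jw\equiv x_k\partial_j\big[\partial_k\Delta^{-1}A(\nabla)w\big]\equiv x_j\partial_k\big[\partial_k\Delta^{-1}A(\nabla)w\big]=x_jA(\nabla)w\equiv rA(\omega)\partial_jw .$$

Multiply in turn by $P_\lambda(\omega)$, $P_{-\lambda}(\omega)$ and $I-\Pi_\lambda(\omega)$. With (4.5), this gives

$$(\lambda t-r)P_\lambda\nabla w\equiv0,\qquad(\lambda t+r)P_{-\lambda}\nabla w\equiv0,\qquad(t+r)(I-\Pi_\lambda)\nabla w\equiv0 .$$

These are the $L^2$ bounds in (4.3).

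*Step 3.* It follows that $\langle q\rangle w$ and $rP_\lambda^\perp(\omega)w$ have gradients of $L^2$ norm $O(X_0[w])$. Sobolev's inequality gives the $L^6$ bounds.

Apply (4.1) to these two functions, and (4.2) to $w$. This bounds every term of (4.4) except $\langle t\rangle|w|$. For that term, use $\langle t\rangle\lesssim r+\langle q\rangle$ and $\langle q\rangle|w|\lesssim\|\langle q\rangle w\|_{W^{1,6}}\lesssim X_1[w]$. ∎

At a time $t\ge1$, say that $\phi$ is *$M$-controlled* if $\|\phi\|_1\le M$ and

$$\phi=z+\sum_{\lambda\in\Lambda}w_\lambda,\qquad t\|\nabla z\|\le M,\qquad X_0[w_\lambda]\le M,$$

where each $w_\lambda$ is a $\lambda$-wave.

**Lemma 7.** *Let $\mathcal T^j$ be trilinear forms such that $\omega_j\mathcal T^j$ vanishes on $E_\lambda(\omega)^3$ for all $\lambda\in\Lambda$ and all $\omega$. Let $\phi_1,\phi_2,\phi_3$ be $M$-controlled, with $\|\phi_2\|_{L^\infty}+\|\nabla\phi_3\|_{L^\infty}\le M/t$. Then*

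$$\Big|\int\mathcal T^j(\phi_1,\phi_2,\partial_j\phi_3)\,dx\Big|\lesssim M^3t^{-4/3}.$$

*Proof.* Fix $\eta>0$ so small that the shells $\mathcal C_\lambda=\{|r-\lambda t|\le\eta t\}$ are disjoint and lie in $\{r\ge\eta t\}$. Put

$$\phi^\flat=\sum_{\lambda\in\Lambda}1_{\mathcal C_\lambda}P_\lambda(\omega)\phi .$$

On $\mathcal C_\lambda$ we have $w_\lambda-w_\lambda^\flat=P^\perp_\lambda w_\lambda$. Off $\mathcal C_\lambda$ we have $|w_\lambda-w_\lambda^\flat|\le|w_\lambda|$ and $|r-\lambda t|\ge\eta t$. The same holds for $\partial_jw_\lambda$. Also $|\partial_j\phi-\omega_j\partial_r\phi|\lesssim|\phi|_1/t$ on the shells. Hence (4.3), together with Sobolev's inequality for $z$, shows that every $M$-controlled $\phi$ satisfies

$$\|\phi-\phi^\flat\|_{L^6}+\|\partial_j\phi-\omega_j(\partial_r\phi)^\flat\|\lesssim M/t .$$

By hypothesis, $\omega_j\mathcal T^j(\phi_1^\flat,\phi_2^\flat,(\partial_r\phi_3)^\flat)=0$ pointwise. Replacing the three arguments one at a time, we bound the integral by a constant times

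$$\frac Mt\Big(\|\phi_1\|\,\|\phi_2\|_{L^\infty}+\|\phi_2\|_{L^3}\|\nabla\phi_3\|+\|\phi_1\|\,\|\nabla\phi_3\|_{L^3}\Big).$$

By interpolation between $L^2$ and $L^\infty$, both $L^3$ norms are $O(Mt^{-1/3})$. ∎

## 5. Decay

This section does not use (N).

**Proposition 8.** *Under (2.1),*

$$\|v(t)\|_{12,\infty}\lesssim\delta\langle t\rangle^{-1}.\tag{5.1}$$

*Let $(m,\sigma)$ be $(16,0)$ or $(20,\frac1{20})$, and suppose $\|v(t)\|_m\le\delta\langle t\rangle^\sigma$ on $[0,T]$. Then*

$$X_{m-2}[W_\lambda]+\langle t\rangle\|v\|_{m-4,\infty}+\frac{\langle t\rangle}{\log(2+t)}\|\nabla(v-W)\|_{m-3}\lesssim\delta\langle t\rangle^\sigma .\tag{5.2}$$

*Proof.* By (2.5) and (4.4),

$$X_k[W_\lambda]\lesssim\|v\|_{k+1}+tN_{k+1},\qquad\langle t\rangle\|W_\lambda\|_{k,\infty}\lesssim X_{k+2}[W_\lambda].\tag{5.3}$$

Let $\Theta=\sup_{[0,T]}\langle t\rangle\|v\|_{12,\infty}$, which is finite for finite $T$. By (2.4), $N_{15}\lesssim\delta\Theta\langle t\rangle^{-1}$. Lemma 5 and (5.3) give $\Theta\lesssim\delta+\delta\Theta$. This proves (5.1) when $\delta_0$ is small.

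Now (2.4) and (2.2) give $N_{m-1}+\|v-u\|_m\lesssim\delta^2\langle t\rangle^{\sigma-1}$. Since $v-W=Z+(v-u)$, the bound (5.2) follows from (5.3), Lemma 5 and

$$\int_0^t\frac{\langle s\rangle^{\sigma-1}}{\langle t-s\rangle^{5/4}}\,ds\lesssim\langle t\rangle^{\sigma-1},\qquad\int_0^t\frac{\langle s\rangle^{\sigma-1}}{\langle t-s\rangle}\,ds\lesssim\langle t\rangle^{\sigma-1}\log(2+t).\qquad∎$$

## 6. Proof of Theorem 1(a)

### 6.1 The energy inequality

Write $v_\alpha=\Gamma^\alpha v$ and

$$Y_k=\sum_{|\alpha|\le k}\big(\|\nabla\pi_Bv_\alpha\|+\|\pi_Lv_\alpha\|\big),\qquad Y_{-1}=0 .$$

Solving (1.1) for $\partial_tv$ gives

$$\mathcal Dv=b^{jk}(v)\partial_j\partial_k\pi_Bv+b^0(v)\pi_Lv+\Phi(v,\nabla v).$$

Here $\Phi$ vanishes to second order and has degree at most two in $\nabla v$. Let $\partial=(\partial_t,\nabla)$. The product rule and (5.1) give, for $|\gamma|<k\le20$,

$$|\partial v|_9\lesssim|v|_{11}\lesssim\delta\langle t\rangle^{-1},\qquad\|\mathcal Dv_\gamma\|\lesssim Y_k+\delta\langle t\rangle^{-1}\|v\|_k .\tag{6.1}$$

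Put $a^\mu(v)=A^\mu(v)-A^\mu(0)$. For $|\alpha|\le k\le20$, applying $\hat\Gamma^\alpha$ to (1.1) gives

$$A^\mu(v)\partial_\mu v_\alpha-\partial_i(B^{ij}(v)\partial_jv_\alpha)+L(v)v_\alpha=-C_\alpha+\partial_j(\pi_BR^j_\alpha)+\pi_LR^0_\alpha,\tag{6.2}$$

where

$$C_\alpha=\hat\Gamma^\alpha[a^\mu(v)\partial_\mu v]-a^\mu(v)\partial_\mu v_\alpha .$$

Each term of $R^\mu_\alpha$ is a $\Gamma$-derivative of a coefficient times $\nabla\pi_Bv_\gamma$ or $\pi_Lv_\gamma$, with $|\gamma|<|\alpha|$. If the coefficient carries at most $10$ derivatives, it is bounded. Otherwise $|\gamma|\le9$. The same alternative applies to the terms of $C_\alpha$, whose coefficients vanish at $v=0$. Hence, by (2.2), (5.1) and (6.1),

$$\|R^\mu_\alpha\|\lesssim Y_{|\alpha|-1}+\delta\langle t\rangle^{-1}\|v\|_k,\qquad\|C_\alpha\|\lesssim\delta\langle t\rangle^{-1}(\|v\|_k+Y_k).$$

Define

$$\mathcal E_k=\sum_{|\alpha|\le k}\kappa^{|\alpha|}\int\langle A^0(v)v_\alpha,v_\alpha\rangle\sim\|v\|_k^2 .$$

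Pair (6.2) with $\kappa^{|\alpha|}v_\alpha$ and sum. By (H1), Plancherel's theorem and the smallness of $v$, the dissipative terms control $\|\nabla\pi_Bv_\alpha\|^2+\|\pi_Lv_\alpha\|^2$. Apply Young's inequality to the terms containing $R^\mu_\alpha$. For small fixed $\kappa$, the resulting terms $\kappa^{|\alpha|}Y_{|\alpha|-1}^2$ are absorbed by the dissipation of lower order. Thus

$$\mathcal E_k'+cY_k^2\lesssim\sum_{|\alpha|\le k}|I_\alpha|+\delta^2\langle t\rangle^{-2}\|v\|_k^2,\tag{6.3}$$

where

$$I_\alpha=\int\tfrac12\big\langle\partial_\mu[a^\mu(v)]v_\alpha,v_\alpha\big\rangle-\langle C_\alpha,v_\alpha\rangle\,dx,\qquad|I_\alpha|\lesssim\delta\langle t\rangle^{-1}\|v\|_k(\|v\|_k+Y_k).\tag{6.4}$$

For $k=20$ this yields $\mathcal E_{20}'\lesssim\delta\langle t\rangle^{-1}\mathcal E_{20}$. So there is $C_1\ge1$ such that

$$\|v(t)\|_{20}\le C_1\varepsilon\langle t\rangle^{C_1\delta}.\tag{6.5}$$

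We have not used (N) so far. Taking $\delta=4C_1\varepsilon$, a continuity argument shows that, with or without (N), small solutions exist and satisfy

$$\|v(t)\|_{16}\le4C_1\varepsilon\qquad\text{for }0\le t\le e^{c/\varepsilon}.\tag{6.6}$$

### 6.2 The uniform bound

Assume (N) and $C_1\varepsilon\le\delta\le1/(20C_1)$. By (6.5), Proposition 8 applies with $(m,\sigma)=(20,\frac1{20})$.

For bilinear maps $T=(T^0,\dots,T^3)$ with values in $\mathbb R^n$, put $\mathcal N_T(\phi,\psi)=T^\mu(\phi,\partial_\mu\psi)$. Call $T$ *null* if

$$\langle a,(\omega_jT^j-\lambda T^0)(b,c)\rangle=0\qquad\text{for all }a,b,c\in E_\lambda(\omega),\ \lambda\in\Lambda,\ \omega\in S^2 .$$

The Jacobians of the $f^\mu$ are symmetric, so $\langle a,f^\mu_{vv}(0)(b,c)\rangle$ is totally symmetric. By polarization, (N) says that $(f^\mu_{vv}(0))_\mu$ is null.

Since $\rho(R)E_\lambda(\omega)=E_\lambda(R\omega)$, the null $T$ form a rotation-invariant linear space. Differentiating the action of the rotations gives

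$$\hat\Gamma\mathcal N_T(\phi,\psi)=\mathcal N_T(\Gamma\phi,\psi)+\mathcal N_T(\phi,\Gamma\psi)+\mathcal N_{T'}(\phi,\psi),$$

with $T'$ null whenever $T$ is. For $\nabla$ and $S$ the identity holds with $T'=0$.

Let $|\alpha|\le16$. In $I_\alpha$, split $a^\mu(v)$ into its linear part and a quadratic remainder. By (2.2), the remainder contributes the bound in (6.4) with an extra factor $\delta\langle t\rangle^{-1}$. The linear part contributes a sum of terms

$$\int\langle v_\alpha,\mathcal N_T(v_\beta,v_\gamma)\rangle\,dx,\qquad|\beta|\le16,\quad|\gamma|\le15,\quad T\text{ null}.$$

Substitute $\partial_tv_\gamma=\mathcal Dv_\gamma-A(\nabla)v_\gamma$. By (5.2) and (6.1), the term containing $\mathcal Dv_\gamma$ is at most a constant times

$$\|v_\alpha\|\,\|v_\beta\|_{L^\infty}\|\mathcal Dv_\gamma\|\lesssim\delta^2\langle t\rangle^{-19/20}\big(Y_{16}+\delta^2\langle t\rangle^{-1}\big).$$

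What remains is $\int\mathcal T^j(v_\alpha,v_\beta,\partial_jv_\gamma)$, where

$$\mathcal T^j(a,b,c)=\big\langle a,\ T^j(b,c)-T^0(b,A^j(0)c)\big\rangle .$$

These forms satisfy the hypothesis of Lemma 7. By (5.2), so do the three functions, with $M=C\delta t^{1/20}\log(2+t)$. The integral is therefore $O(\delta^3t^{-9/8})$ for $t\ge1$. For $t\le1$ it is $O(\delta^3)$ by Hölder's inequality.

Thus (6.3) becomes

$$\mathcal E_{16}'+cY_{16}^2\lesssim\delta^3\langle t\rangle^{-9/8}+\delta^2\langle t\rangle^{-19/20}Y_{16}.$$

Young's inequality and integration give $\|v(t)\|_{16}^2\le C_2(\varepsilon^2+\delta^3)$.

Choose $\delta=C_3\varepsilon$, with $C_3\ge 2C_1$ and $C_3^2\ge8C_2$. For small $\varepsilon$ we obtain $\|v(t)\|_{16}\le\delta/2$, which improves (2.1). By continuity and the local theory, the solution is global. The stated bounds follow from (2.1) and (5.1).

### 6.3 Scattering

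Lemma 5 and (2.2) give $\|v-W\|\lesssim\varepsilon\langle t\rangle^{-1/2}\log(2+t)$. Let $g(t)=e^{tA(\nabla)}W(t)$. Since $x\cdot\nabla g=e^{tA(\nabla)}(SW-t\mathcal DW)$, the case $\sigma=0$ of (5.2) gives

$$\|g\|+\|\nabla g\|+\|\Omega g\|+\|x\cdot\nabla g\|\lesssim\varepsilon .$$

Fix $1\le t_1\le t_2$, and put $w(t)=e^{-tA(\nabla)}(g(t_2)-g(t_1))$. This is a sum of $\lambda$-waves with $\mathcal Dw=0$, and it is $O(\varepsilon)$-controlled at all times $t\ge1$. By (2.5) and $\pi_Bw=0$,

$$\|g(t_2)-g(t_1)\|^2=\int_{t_1}^{t_2}\!\!\int\big\langle w,\ \partial_j\big(A^j(0)f^0(v)-f^j(v)\big)\big\rangle\,dx\,dt .$$

The integrand is $\mathcal T^j(w,v,\partial_jv)+O(|w||v|^2|\nabla v|)$, where now

$$\mathcal T^j(a,b,c)=\langle A^j(0)a,f^0_{vv}(0)(b,c)\rangle-\langle a,f^j_{vv}(0)(b,c)\rangle .$$

By (N), Lemma 7 applies with $M=C\varepsilon\log(2+t)$. The remainder has spatial integral $O(\varepsilon^4t^{-2})$. Hence $\|g(t_2)-g(t_1)\|^2\lesssim\varepsilon^3t_1^{-2/7}$. So $g$ converges in $L^2$ at the stated rate. ∎

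## 7. Proof of Theorem 1(b)

Fix $\lambda\in\Lambda$, $\omega_0\in S^2$ and $a\in E_\lambda(\omega_0)$ with $h(a)\ne0$. Here $h$ is the restriction of $h_{\lambda,\omega_0}$ to $E_\lambda(\omega_0)$, and $\nabla h$ denotes its gradient in that space. Define

$$V(t,q)=rP_\lambda(\omega_0)v(t,r\omega_0),\qquad r=\lambda t+q .$$

We first justify an asymptotic equation of Hörmander's type [7].

**Lemma 9.** *There is $t_0\ge2$, depending only on the system, such that under (2.1), for $t_0\le t\le T$ and $|q|\le\sqrt t$,*

$$|V|\lesssim\delta\langle q\rangle^{-1/2},\qquad\partial_tV+\frac1{\lambda t}\partial_q\nabla h(V)=O(\zeta),\qquad\zeta:=\delta t^{-3/2}\log t .\tag{7.1}$$

*Proof.* We work in the shell $|r-\lambda t|\le\sqrt t$, and write $\mathsf P=P_\lambda(\omega)$ and $A^j=A^j(0)$. Use (5.2) with $\sigma=0$. For $|\alpha|\le1$, apply (4.4) to each $\Gamma^\alpha W_{\lambda'}$, $\lambda'\in\Lambda$, and (4.1) to $\Gamma^\alpha(v-W)$. For large $t_0$ this gives

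$$|v-W_\lambda|_1+\sum_{|\alpha|\le1}|(I-\mathsf P)\Gamma^\alpha v|\lesssim\zeta,\qquad r|W_\lambda|\lesssim\delta\langle q\rangle^{-1/2}.\tag{7.2}$$

The bound on $V$ follows.

Apply $\partial_j$, and then $\Delta$, to the identity $A(x)\mathsf P=\lambda r\mathsf P$, and multiply on the left by $\mathsf P$. We obtain

$$\mathsf PA^j\mathsf P=\lambda\omega_j\mathsf P,\qquad\mathsf PA^j\partial_j\mathsf P=\frac\lambda r\mathsf P .$$

Writing $\mathsf Pv=\mathsf P(\mathsf Pv)$, we deduce that $r\mathsf PA(\nabla)(\mathsf Pv)=\lambda\partial_r(r\mathsf Pv)$.

The function $v^\perp=(I-\mathsf P)v$ satisfies $\mathsf PA(\omega)\partial_rv^\perp=0$ and, by (7.2), $|v^\perp|+|\Omega v^\perp|\lesssim\zeta$. So $r\mathsf PA(\nabla)v^\perp=O(\zeta)$. On the ray $\omega=\omega_0$ we therefore have

$$r\mathsf P\mathcal Dv=\partial_tV+O(\zeta).$$

Since $\mathsf P\pi_B=\mathsf P\pi_L=0$, multiplying (1.1) by $\mathsf P$ removes the dissipation exactly. Hence

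$$\mathsf P\mathcal Dv=-\mathsf Pf^\mu_{vv}(0)(v,\partial_\mu v)+O(\delta^3t^{-3}).$$

By (7.2), (5.1) and $t\partial_t=S-r\partial_r$,

$$v=\frac Vr+O(\zeta),\qquad\partial_jv=\omega_j\frac{\partial_qV}r+O(\zeta),\qquad\partial_tv=-\lambda\frac{\partial_qV}r+O(\zeta),$$

and $|\partial_qV|\lesssim\delta$. Thus $r\mathsf P\mathcal Dv=-r^{-1}\partial_q\nabla h(V)+O(\zeta)$. Finally, $r^{-1}=(\lambda t)^{-1}+O(t^{-3/2})$. ∎

Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and put

$$H(t)=\int\chi(q/\sqrt t)\,h(V(t,q))\,dq .$$

**Lemma 10.** *Under (2.1), $|H'(t)|\lesssim\delta^3t^{-5/4}$ on $[t_0,T]$. If (2.1) holds for all times, then $H(t)\to0$ as $t\to\infty$.*

*Proof.* Pair (7.1) with $\nabla h(V)$, and with $2V$. Using $V\cdot\nabla h(V)=3h(V)$, we get

$$\partial_th(V)+\frac1{2\lambda t}\partial_q|\nabla h(V)|^2=O(\zeta|V|^2),\qquad\partial_t|V|^2+\frac4{\lambda t}\partial_qh(V)=O(\zeta|V|).$$

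Derivatives of the cutoff in $H$ are supported where $|q|\sim\sqrt t$, and there $|V|\lesssim\delta t^{-1/4}$. So the first identity gives

$$|H'|\lesssim\delta^3t^{-5/4}+\delta^4t^{-2}+\delta^3t^{-3/2}\log^2t\lesssim\delta^3t^{-5/4}.$$

If (2.1) holds for all times, $H$ therefore has a limit $H_\infty$. For $R\ge1$ and $t\ge\max(t_0,R^2)$, let

$$\mathcal J_R(t)=\int q\,\chi(q/R)\,|V|^2\,dq .$$

This is bounded in $t$. The second identity and the bound $|h(V)|\lesssim\delta^3\langle q\rangle^{-3/2}$ give

$$\mathcal J_R'(t)=\frac4{\lambda t}\Big(H(t)+O(\delta^3R^{-1/2})\Big)+O_R(\zeta).$$

The last term is integrable in time, while $1/t$ is not. Hence $|H_\infty|\lesssim\delta^3R^{-1/2}$ for every $R$, so $H_\infty=0$. ∎

**The data.** Choose $0\le g\in C_c^\infty(0,\infty)$ with $g(1),g(2)>0$, and set

$$w(t,x)=\operatorname{Re}\frac i{2\pi}\int_0^\infty\!\!\int_{S^2}e^{i\tau(x\cdot\omega'-\lambda t)}g(\tau)P_\lambda(\omega')a\ \tau\,d\omega'\,d\tau .$$

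Then $w(t)\in\mathcal S$, $w=\Pi_\lambda(D)w$ and $\mathcal Dw=0$. So $w$ solves (2.3) with zero right side.

Stationary phase on the sphere gives, for smooth $m$ and $\tau\in\operatorname{supp}g$,

$$\int_{S^2}e^{ir\tau\omega_0\cdot\omega'}m(\omega')\,d\omega'=\frac{2\pi}{ir\tau}\big(e^{ir\tau}m(\omega_0)-e^{-ir\tau}m(-\omega_0)\big)+O(r^{-2}).$$

Since $P_\lambda(\omega_0)a=a$ and $P_\lambda(-\omega_0)a=0$, we get, uniformly in $t$,

$$r\,w(t,r\omega_0)=\varphi(q)a+O(r^{-1}),\qquad\varphi(q)=\int_0^\infty g(\tau)\cos(\tau q)\,d\tau .$$

Let $H^{\rm lin}$ be defined like $H$, with $w$ in place of $v$. Then

$$\lim_{t\to\infty}H^{\rm lin}(t)=h(a)\int\varphi^3\,dq=\frac{3\pi}2h(a)\iint g(\tau)g(\tau')g(\tau+\tau')\,d\tau\,d\tau'\ne0 .\tag{7.3}$$

For small $s>0$, let $v^s$ be the solution with data $(f^0)^{-1}(s\,w(0))$. These data are admissible and have size $O(s)$. Let $H^s$ be the corresponding function $H$.

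**Conclusion.** Suppose that, along a sequence $s\to0$, we have $\|v^s(t)\|_{16}\le\delta_0$ throughout the lifespan. Then these solutions are global.

By (6.6), assumption (2.1) holds with $\delta=O(s)$ up to a time $T_s=e^{c/s}$. It also holds with $\delta=\delta_0$ for all times. Apply Lemma 10 with the first value of $\delta$ on $[t,T_s]$, and with the second on $[T_s,\infty)$. This gives

$$|H^s(t)|\lesssim s^3t^{-1/4}+\delta_0^3e^{-c/(4s)}\qquad(t_0\le t\le T_s).$$

Fix $t\ge t_0$. The linear semigroup of (2.3) is a contraction on $H^2$, and $N_3=O(s^2)$ on $[0,t]$. Hence $\|v^s(t)-s\,w(t)\|_{L^\infty}=O_t(s^2)$, and $s^{-3}H^s(t)\to H^{\rm lin}(t)$.

It follows that $|H^{\rm lin}(t)|\lesssim t^{-1/4}$ for all $t\ge t_0$. This contradicts (7.3). So for every sufficiently small $s$, the norm $\|v^s(t)\|_{16}$ exceeds $\delta_0$ at some time. ∎

## 8. Proof of Corollary 3

We treat both heat laws together. For Cattaneo's law put $p=\tau\mathbf q/k$. Then $\Psi_p=\mathbf q/\theta$ and $p_t+\nabla\theta=-\mathbf q/k$. For Fourier's law, omit $p$ and the corresponding components below.

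**Convexity.** Let $X=F-I$. Adding multiples of the null Lagrangians $\operatorname{tr}X$ and $(\operatorname{tr}X)^2-\operatorname{tr}X^2$ to $\Psi$ does not change (1.2). By isotropy, we can use the first to make $\Psi_F=0$ at rest. Isotropy also gives

$$\Psi_{FF}(X,X)=c_2^2|X|^2+\alpha(\operatorname{tr}X)^2+\alpha'\operatorname{tr}X^2,\qquad\alpha+\alpha'=c_1^2-c_2^2 .$$

Use the second null Lagrangian to make $\alpha'=\nu-c_2^2$, with $\nu>0$ small. Then

$$\Psi_{FF}(X,X)=\nu|X_{\rm sym}|^2+(2c_2^2-\nu)|X_{\rm skew}|^2+(c_1^2-\nu)(\operatorname{tr}X)^2,$$

which is positive definite.

**Verification of (H1) and (H2).** Let $\mathbf v=y_t$, and let $e_*$ be the energy at rest. Set

$$u=\big(F-I,\ \mathbf v,\ e-e_*+\tfrac12|\mathbf v|^2,\ p\big),\qquad v=(\Sigma,\mathbf w,\vartheta,\mathbf z)=\Big(\frac{\Psi_F}\theta,\ \frac{\mathbf v}\theta,\ \frac1{\theta_*}-\frac1\theta,\ \frac{\Psi_p}\theta\Big).$$

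The Gibbs relation $de=\Psi_F:dF-\theta\,d\Psi_\theta+\Psi_p\cdot dp$ gives

$$v\cdot du=d\Big(\frac{e+\frac12|\mathbf v|^2}{\theta_*}+\Psi_\theta\Big).$$

For variations at rest, denoted by dots,

$$\theta_*\,\dot v\cdot\dot u=\Psi_{FF}(\dot F,\dot F)+|\dot{\mathbf v}|^2-\Psi_{\theta\theta}\dot\theta^2+\Psi_{pp}(\dot p,\dot p).$$

The right side is positive definite. So $u$ and $v$ are both local coordinates, and $u=f^0(v)$ has a symmetric positive definite Jacobian.

The fluxes of the four components of $u$ are $f^j=\nabla_v\psi^j$, where

$$\psi^j=-\theta\,\mathbf w_i\Sigma_{ij}+(\theta-\theta_*)\mathbf z_j,\qquad\theta=(\theta_*^{-1}-\vartheta)^{-1}.$$

For Fourier's law, the dissipation is $\operatorname{div}(\theta^2K\nabla\vartheta)$ in the energy equation. For Cattaneo's law, it is $-\theta^2\mathbf z/k$ in the equation for $p$. Thus (H1) holds after normalization.

The fluxes are covariant under $\rho(R)v=(R\Sigma R^T,R\mathbf w,\vartheta,R\mathbf z)$, and the normalization commutes with $\rho$. This gives (H2).

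**Undamped modes.** Before normalization, these solve $A(\omega)\dot v=\lambda A^0(0)\dot v$ with $\pi_B\dot v=\pi_L\dot v=0$. For Fourier's law this means $\dot\theta=0$. For Cattaneo's law it means $\dot p=0$, and then the equation for $p$ gives $\dot\theta=0$. The remaining equations are

$$\lambda\dot F=-\dot{\mathbf v}\otimes\omega,\qquad\lambda\dot{\mathbf v}=-(\Psi_{FF}\dot F)\,\omega,\qquad\lambda\gamma\operatorname{tr}\dot F=0 .$$

If $\lambda=0$, the modes are $\dot v=(\dot\Sigma,0,0,0)$ with $\dot\Sigma\omega=0$. They are orthogonal to the flux $-\mathbf v\otimes\omega$ of $F$, so (H3) holds. Admissibility means that the rows of $F$ are curl free, which holds for $F=\nabla y$. Conversely, a solution of the first-order system gives a solution $y=y(0)+\int_0^t\mathbf v$ of (1.2).

If $\lambda>0$ and $\gamma\ne0$, then $\dot{\mathbf v}\cdot\omega=0$. The half-turn about $\omega$ changes the sign of $\dot{\mathbf v}$ and $\dot F$, and hence of $\dot v$. Corollary 2 gives the first assertion.

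Finally, let $\gamma=0$ and $c_1\neq c_2$. The transverse modes, of speed $c_2$, satisfy (N) by the same symmetry. The only other undamped mode of positive speed has $\lambda=c_1$ and $\dot F=\omega\otimes\omega$, up to a scalar factor. On the subspace $\{\vartheta=0,\ \mathbf z=0\}$, the $\psi^j$ are quadratic and $\Psi_F(F,\theta_*)=\theta_*\Sigma$. Differentiating this relation twice gives

$$6h_{\lambda,\omega}(\dot v)=\frac{\lambda}{\theta_*}\Psi_{FFF}(\dot F,\dot F,\dot F).$$

The second assertion now follows from Theorem 1. ∎
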